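\documentclass[10pt,a4paper,reqno]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[paper=a4paper,left=32mm,right=32mm,top=20mm,bottom=25mm]{geometry}
\usepackage[T1]{fontenc}
\usepackage{hyperref}
\allowdisplaybreaks
\newcommand{\p}{\varphi}
\newcommand{\eps}{\varepsilon}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\DeclareMathOperator{\PP}{P}
\DeclareMathOperator{\EE}{E}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\capa}{cap}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}

\begin{document}
\title{Exact rate of the probability to be positive and entropic repulsion for the membrane model}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study the membrane model with zero boundary data on $\{-N,\ldots,N\}^n$, in any dimension $n\ge2$. We find the leading asymptotics, uniformly in $L$, of the logarithm of the probability that the field is positive at distance more than $L$ from the boundary. In particular, positivity on the whole box has probability $\exp(-(\kappa+o(1))N^{n-1})$ for some $\kappa\in(0,\infty)$. Conditioned on this event, the field has mean height of order $N\sqrt{\log\log N}$ if $n=2$ and of order $N$ if $n\ge3$. This disproves a conjecture of Buchholz, Deuschel, Kurt and Schweiger.
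\end{abstract}
{\footnotesize{\bf 2020 Mathematics Subject Classification.} 60G15, 60G60, 82B41}

\section{Introduction}

The membrane model is a Gaussian interface whose energy is the sum of the squares of its discrete Laplacian. It penalises bending, while the better known gradient model penalises slope. Its critical dimension is $n=4$: in a box of side $N$ the variances grow like $N^{4-n}$ for $n\le3$ and like $\log N$ for $n=4$, and they stay bounded for $n\ge5$.

A classical question about an interface is how likely it is to stay above a hard wall, and how far it is then pushed away from the wall. The second effect is called entropic repulsion. For the gradient model both questions have been studied with the help of the FKG inequality and the random walk representation \cite{BDZ,Deuschel,BDG}. The membrane model in a box has neither tool.

For $n\ge5$, Sakagawa \cite{Sakagawa03} and Kurt \cite{Kurt07} treated the membrane model in infinite volume. Their results were recently extended to general stationary fields in \cite{FFMuirhead}. For $n=4$, Kurt \cite{Kurt09} treated walls at macroscopic distance from the boundary. For $n=2,3$, after a first result in \cite{Sakagawa16}, Buchholz, Deuschel, Kurt and Schweiger \cite{BDKS} allowed the wall to end at any distance $L$ from the boundary. They proved that the negative logarithm of the probability lies between two constant multiples of $(N/(L+1))^{n-1}$. To our knowledge this is the best result so far for walls that approach the boundary. We replace these bounds by an asymptotic equality, extend it to all $n\ge2$, and find the order of the height of the conditioned field.

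\subsection{Main results}
Put $V=[-1,1]^n$ and $V_r=rV\cap\Z^n$ for $r\ge0$. For finite $A\subset\Z^n$ we identify $\R^A$ with the functions on $\Z^n$ that vanish outside $A$. The membrane model $\PP_A$ is the probability measure on $\R^A$ with density proportional to $\exp(-\frac12\sum_{x\in\Z^n}|\Delta\psi_x|^2)$. We write $\PP_N=\PP_{V_N}$, denote its covariance by $G_N$, and set $\Omega_{W,+}=\{\psi\colon\psi\ge0\text{ on }W\}$. Let
\begin{align}
\p(r)=\begin{cases}1&n=2,3,\\ \log^2(1+r)&n=4,\\ r^{n-4}\log(1+r)&n\ge5,\end{cases}
\qquad
g=\begin{cases}1/(8\pi^2)&n=4,\\ \lim_{N}G_N(0,0)&n\ge5.\end{cases}
\end{align}

\begin{theorem}\label{t:main}
Let $n\ge2$. There are constants $c,C>0$ and numbers $\kappa_L\in[c,C]$ such that for all integers $N\ge1$ and $0\le L\le N$
\begin{align}
\PP_N(\Omega_{V_{N-L},+})=\exp\Big(-(\kappa_L+\eps_{N,L})\frac{N^{n-1}}{(L+1)^{n-1}}\p(L+1)\Big)
\end{align}
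with $|\eps_{N,L}|\le C/\log(2+\frac N{L+1})$, and with $\kappa_L+\eps_{N,L}\ge c$ whenever $L\le N/2$. The limit $\kappa_\infty=\lim_{L\to\infty}\kappa_L$ exists. For $n\ge4$ it equals $12\,n2^ng$.
\end{theorem}

Two cases deserve separate mention. The first is the wall that covers the whole box. Surface order was expected in every dimension in \cite{BDKS}. We obtain this together with the existence of the rate.

\begin{corollary}
For every $n\ge2$ the limit $\lim_{N\to\infty}N^{1-n}\log\PP_N(\Omega_{V_N,+})$ exists and lies in $(-\infty,0)$.
\end{corollary}

For the gradient model in $n\ge3$ see \cite[Theorem 4.1]{Deuschel}. For stationary Gaussian processes on the line, exponential rates were shown to exist without positive correlations in \cite{FFMukherjee}.

The second case is a wall at mesoscopic distance from the boundary.

\begin{corollary}
If $L\to\infty$ and $L/N\to0$, then
\begin{align}
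-\log\PP_N(\Omega_{V_{N-L},+})\sim\begin{cases}\kappa_\infty(N/L)^{n-1}&n=2,3,\\ 96\pi^{-2}(N/L)^3\log^2L&n=4,\\ 12\,n2^ng\,N^{n-1}L^{-3}\log L&n\ge5.\end{cases}
\end{align}
\end{corollary}

When $L$ is comparable to $N$, the shape of the box matters. Let $\Psi$ be the continuum membrane model on $V$ (see Theorem \ref{t:known}), and put
\[
\capa(\delta)=\inf\Big\{\int|\Delta u|^2\colon u\in H^2_0((-1,1)^n),\ u\ge1\text{ a.e.\ on }\delta V\Big\}.
\]

\begin{theorem}\label{t:bulk}
Let $N\to\infty$ and $(N-L)/N\to\delta$, where $\delta\in[0,1)$ if $n=2,3$ and $\delta\in(0,1)$ if $n\ge4$. Then
\begin{align}
-\frac{\log\PP_N(\Omega_{V_{N-L},+})}{\p(N)}\to\beta(\delta):=\begin{cases}-\log\PP(\Psi\ge0\text{ on }\delta V)&n=2,3,\\ 4g\capa(\delta)&n\ge4,\end{cases}
\end{align}
and $0<\beta(\delta)<\infty$.
\end{theorem}

We claim little novelty for Theorem \ref{t:bulk}. For $n=2,3$ it follows quickly from \cite{CDH}, for $n=4$ it is \cite[Theorem 1.3]{Kurt09} with a cube in place of a smooth wall, and for $n\ge5$ it is a finite volume version of \cite{Kurt07}. We prove it because Theorem \ref{t:main} needs it in this form.

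Together, the two theorems give the leading asymptotics for every choice of $L$ if $n=2,3$, and for every wall of side comparable to $N$ if $n\ge4$. We have no closed formula for $\kappa_L$ with $L$ finite, nor for $\kappa_\infty$ if $n=2,3$. In the latter case we show that $\kappa_\infty=\lim_{k\to\infty}k^{1-n}\beta(1-1/k)$.

Our main tool is a comparison inequality for Gaussian measures of convex cones (Lemma \ref{l:cone}). It yields an approximate FKG inequality and an approximate converse (Lemma \ref{l:loc}). Theorem \ref{t:bulk} is proved in Section \ref{s:bulk}, and Theorem \ref{t:main} in Sections \ref{s:lower} and \ref{s:upper}.

\subsection{Implications for entropic repulsion}
For $n=2,3$ the maximum of the unconditioned field has order $N^{(4-n)/2}$. Conjecture 1.5 of \cite{BDKS} states that its expectation keeps this order after conditioning on $\Omega_{V_N,+}$. (We use the numbering of the arXiv version.) The conjecture is false in both dimensions.

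\begin{theorem}\label{t:height}
Let $h_N=N\sqrt{\log\log N}$ if $n=2$ and $h_N=N$ if $n\ge3$. For all large $N$,
\begin{align}\label{e:avg}
ch_N\le\EE_N\Big(\frac1{|V_N|}\sum_{x\in V_N}\psi_x\Bigm|\Omega_{V_N,+}\Big)\le Ch_N.
\end{align}
If $n=2$ or $n=3$, then also
\begin{align}\label{e:max}
ch_N\le\EE_N\Big(\max_{x\in V_N}\psi_x\Bigm|\Omega_{V_N,+}\Big)\le Ch_N.
\end{align}
\end{theorem}

Informally, the wall forces the field to leave the boundary with a positive slope, and keeping a slope costs no bending energy. For $n=2$ every dyadic scale adds a little to this slope. The proof is in Section \ref{s:height}.

\subsection{Notation}
We write $D_iu(x)=u(x+e_i)-u(x)$, $D_{-i}u(x)=u(x)-u(x-e_i)$, $Du=(D_iu)_{i=1}^n$ and $\Delta=\sum_{i=1}^nD_{-i}D_i$. For functions of a continuous variable, $\Delta$ and $\nabla$ have their usual meaning. The norm and scalar product of $L^2(\Z^n)$ are $\|\cdot\|$ and $(\cdot,\cdot)$. Constants $c,C$ are positive and depend only on $n$. We abbreviate
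\[
F(A,W)=-\log\PP_A(\Omega_{W,+}),\qquad F_{N,L}=F(V_N,V_{N-L}),
\]
as well as $\ell=L+1$ and $T=(N/\ell)^{n-1}\p(\ell)$. Note that $F(A,W)$ increases with $W$.

For $x\in\R^n$ let $d(x)=\max(1,N+1-|x|_\infty)$. On $V_N$ this is the distance to $\Z^n\setminus V_N$. To each of the $2n$ faces of $V_N$ belong coordinates $(x',t)$, where $t=N+1\pm x_i$ and $x'$ collects the other coordinates.

Fix a smooth $\zeta\colon\R\to[0,1]$ with $\zeta=1$ on $(-\infty,0]$ and $\zeta=0$ on $[1,\infty)$. For $z\in V_N$ put
\[
Q_z=z+V_{d(z)/8},\qquad\eta_z(x)=\prod_{i=1}^n\zeta\Big(\frac{8|x_i-z_i|}{d(z)}-1\Big).
\]
Thus $\eta_z=1$ on $Q_z$, and $\eta_z(x)=0$ unless $|x-z|_\infty<d(z)/4$.

\section{Preliminaries}
We first collect the facts about the unconditioned field that we need. Put $g_N=g\log N$ if $n=4$ and $g_N=g$ if $n\ge5$.

\begin{theorem}\label{t:known}
\begin{itemize}
\item[(i)] Let $n=2,3$ and $z\in V_N$. Then $G_N(z,z)\le Cd(z)^{4-n}$, and
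\[
\EE_N\max_{Q_z}|\psi|\le Cd(z)^{\frac{4-n}2},\qquad\EE_N\max_{V_N}\psi\le CN^{\frac{4-n}2}.
\]
The piecewise affine interpolation of $y\mapsto(N+1)^{(n-4)/2}\psi_{(N+1)y}$ converges in law in $C(V)$ to a centred Gaussian field $\Psi$. Its covariance is the Green's function of $\Delta^2$ in $H_0^2((-1,1)^n)$.
\item[(ii)] Let $n\ge4$ and $z\in V_N$. Then $G_N(z,z)\le C\log(2+d(z))$. Moreover, $\max_xG_N(x,x)\le(1+o(1))g_N$, and $\max_{V_N}\psi/\sqrt{2ng_N\log N}\to1$ in probability.
\end{itemize}
\end{theorem}
\begin{proof}
For (i) see \cite[Theorem 1.1]{MS}, \cite[Remark 3.2 and Section 1.2]{BDKS} and \cite[Theorem 2.1]{CDH}. Here one covers $Q_z$ by boundedly many of the smaller cubes used in \cite{BDKS}. For (ii) see \cite{Kurt09} and \cite[Theorems 1.1 and 1.4]{Schweiger} if $n=4$, and \cite{Sakagawa03,CCH} if $n\ge5$.
\end{proof}

We use the following inequalities of Harg\'e \cite{Harge}, Pr\'ekopa \cite{Prekopa}, and Khatri and \v Sid\'ak \cite{Khatri,Sidak}.

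\begin{theorem}\label{t:gauss}
Let $X$ be a centred Gaussian vector in $\R^k$, let $K$ be convex with $\PP(X\in K)>0$, and let $X^K$ have the law of $X$ conditioned on $X\in K$.
\begin{itemize}
\item[(i)] $\EE f(X^K-\EE X^K)\le\EE f(X)$ for every convex $f$. In particular, the covariance matrix of $X^K$ is at most that of $X$.
\item[(ii)] The function $h\mapsto\log\PP(X\in K+h)$ is concave.
\item[(iii)] $\PP(\max_i|X_i|\le a)\ge\prod_i\PP(|X_i|\le a)$.
\end{itemize}
\end{theorem}

If $X$ is standard and $m=\EE X^K$, then Jensen's inequality gives $e^{|m|^2}\le\EE e^{m\cdot X^K}\le e^{|m|^2/2}/\PP(X\in K)$. Hence
\begin{align}\label{e:mean}
|m|^2\le-2\log\PP(X\in K).
\end{align}
This applies to $\PP_A$, which is the standard Gaussian measure on $\R^A$ for the Hilbert norm $\|\Delta u\|$. We always equip $\R^A$ with this norm.

\subsection{A comparison inequality for cones}
The inequality of Li and Shao \cite[Lemma 5.1]{LiShao} used in \cite{BDKS} loses a ratio of determinants, which may be exponential in the number of variables. For convex cones there is a bound that does not depend on that number.

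\begin{lemma}\label{l:cone}
Let $X,Y$ be centred Gaussian vectors in $\R^k$ with positive definite covariances such that $a\Sigma_X\le\Sigma_Y\le b\Sigma_X$, where $a>0$. For every convex cone $K$ with nonempty interior,
\begin{align}
\PP(Y\in K)\ge\PP(X\in K)^{b/a}.
\end{align}
\end{lemma}
\begin{proof}
Multiplying $Y$ by a positive constant does not change $\PP(Y\in K)$. After a linear change of variables we may therefore assume that $\Sigma_X=I$ and $\Sigma_Y=e^A$, where $0\le A\le\lambda I$ and $\lambda=\log(b/a)$. Let
\[
f(t)=-\log\PP(e^{tA/2}X\in K)=\frac t2\tr A-\log\int_K(2\pi)^{-k/2}e^{-\frac12x\cdot e^{-tA}x}\,\mathrm dx.
\]
Let $U$ be $X$ conditioned on the cone $e^{-tA/2}K$, with mean $m$ and covariance $\Sigma$. Differentiating gives
\[
2f'(t)=\tr A-\EE(U\cdot AU)=\tr(A(I-\Sigma))-m\cdot Am\le\lambda\tr(I-\Sigma),
\]
because $I-\Sigma\ge0$ by Theorem \ref{t:gauss}(i). Since $|X|$ is independent of $X/|X|$, we have $\EE|U|^2=k$. This means $\tr(I-\Sigma)=|m|^2$, which is at most $2f(t)$ by \eqref{e:mean}. Thus $f'\le\lambda f$, and $f(1)\le e^\lambda f(0)$.
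\end{proof}

\subsection{Localisation}
For $u\in\R^{V_N}$, summation by parts gives $\|\Delta u\|^2=\sum_{i,k=1}^n\|D_iD_ku\|^2$. Moreover,
\begin{align}\label{e:hardy}
\|u/d^2\|+\|Du/d\|\le C\|\Delta u\|.
\end{align}
Indeed, $1/d$ is the maximum over the faces of $1/\max(1,t)$. On each line normal to a face one applies Hardy's inequality $\sum_{t\ge1}(t^{-1}\sum_{s=1}^ta_s)^2\le4\sum_{t\ge1}a_t^2$, once for $Du$ and twice for $u$.

We call a finite family $\chi=(\chi_j)$ of smooth functions $\R^n\to[0,\infty)$ \emph{$\eps$-slow} if $|\nabla\chi|\le\eps/d$ and $|\nabla^2\chi|\le\eps/d^2$. Here $|\cdot|$ is the Euclidean norm, including the sum over $j$. The next lemma is inspired by the IMS localisation formula for Schr\"odinger operators \cite[Section 3.1]{CFKS}.

\begin{lemma}\label{l:loc}
Let $W\subset V_N$ and $\eps>0$, and let $\chi$ be $\eps$-slow with $|\chi|\ge1$ on $W$. Let $W_j=W\cap\{\chi_j>0\}$ and $V_N\cap\{\chi_j>0\}\subset A_j\subset V_N$. Then
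\begin{align}\label{e:sub}
F(V_N,W)\le(1+C\eps)^8\sum_jF(A_j,W_j).
\end{align}
If the $W_j$ are pairwise disjoint, then also
\begin{align}\label{e:super}
\sum_jF(A_j,W_j)\le(1+C\eps)^8F(V_N,W).
\end{align}
\end{lemma}
\begin{proof}
Fix a smooth $\Theta\colon[0,\infty)\to[\frac12,\infty)$ that is constant near $0$ and satisfies $\Theta(t)\ge t$, with equality for $t\ge1$. Replace $\chi$ by $\chi/\Theta(|\chi|)$. The sets $\{\chi_j>0\}$ do not change, and now $|\chi|\le1$, with equality on $W$. By the chain rule the new family is $\eps'$-slow with $\eps'=C(\eps+\eps^2)$.

Define $J\colon\R^{V_N}\to\bigoplus_j\R^{A_j}$ by $Ju=(\chi_ju)_j$, and $S\colon\bigoplus_j\R^{A_j}\to\R^{V_N}$ by $S(u_j)_j=\sum_j\chi_ju_j$. The discrete product rule reads
\begin{align*}
D_iD_k(\chi_ju)(x)={}&\chi_j(x+e_i+e_k)D_iD_ku(x)+D_k\chi_j(x+e_i)D_iu(x)\\
&+D_i\chi_j(x+e_k)D_ku(x)+D_iD_k\chi_j(x)u(x).
\end{align*}
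The first term contributes at most $1$ to the operator norms of $J$ and $S$, where for $S$ we use the Cauchy--Schwarz inequality in $j$. By \eqref{e:hardy} the other terms contribute at most $C\eps'$. So both norms are at most $\Lambda=(1+C\eps)^2$.

Let $\psi\sim\PP_N$. Let $\psi^j\sim\PP_{A_j}$ be independent, and put $\tilde\psi=\sum_j\chi_j\psi^j$. Consider a linear functional $f$ that depends only on the values in $W$. The standard deviations of $f(\psi)$ and $f(\tilde\psi)$ are the dual norms of $f$ and $f\circ S$. Since $SJu=u$ on $W$, we have $f=f\circ S\circ J$, so these norms differ by a factor of at most $\Lambda$. Hence the covariances on $W$ satisfy $\Lambda^{-2}\Sigma_\psi\le\Sigma_{\tilde\psi}\le\Lambda^2\Sigma_\psi$. By Lemma \ref{l:cone}, $F(V_N,W)$ and $-\log\PP(\tilde\psi\ge0\text{ on }W)$ differ by a factor of at most $\Lambda^4$.

Finally, the event $\{\tilde\psi\ge0\text{ on }W\}$ contains $\bigcap_j\{\psi^j\ge0\text{ on }W_j\}$, and the two events coincide if the $W_j$ are disjoint.
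\end{proof}

\section{Walls away from the boundary}\label{s:bulk}

\begin{proof}[Proof of Theorem \ref{t:bulk} for $n=2,3$]
By Theorem \ref{t:known}(i), $N^{(n-4)/2}\min_{V_{N-L}}\psi$ converges in law to $\min_{\delta V}\Psi$. It suffices to show that this limit has a strictly positive density. Take $f\in C_c^\infty((-1,1)^n)$ with $\int|\Delta f|^2=1$ that equals a constant $a>0$ on $\delta V$. Then $\xi=\int\Psi\Delta^2f$ is standard normal, and its covariance with $\Psi(y)$ is $f(y)$. So $\min_{\delta V}\Psi=a\xi+\min_{\delta V}(\Psi-\xi f)$ is a sum of two independent terms, the first of which is Gaussian.
\end{proof}

For $n\ge4$ put $W=V_{N-L}$ and $a=\sqrt{8g_N\log N}$, so that $\frac12a^2N^{n-4}\sim4g\p(N)$. As in \cite{BDZ,Kurt07,Kurt09}, the point is that the field has to be lifted to height $a$ on the wall. Fix $\theta\in(0,\frac14)$. Clearly $0<\capa(\delta)<\infty$.

\begin{proof}[Proof of Theorem \ref{t:bulk} for $n\ge4$, lower bound on the probability]
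In the definition of $\capa(\delta)$ we may restrict to $u\in C_c^\infty((-1,1)^n)$ with $u\ge1$ near $\delta V$. To see this, transport an admissible function by a diffeomorphism that is $C^2$-close to the identity, enlarges $\delta V$ and shrinks $V$, and then mollify.

For such $u$ let $f=(1+\theta)a\,u(\cdot/N)$ and $B=\{\max|\psi|\le(1+\theta)a\}$. For large $N$ we have $f+B\subset\Omega_{W,+}$ and $\PP_N(|\psi_x|>(1+\theta)a)\le N^{-4-\theta}$. Theorem \ref{t:gauss}(iii) gives $-\log\PP_N(B)\le CN^{n-4-\theta}=o(\p(N))$. Since $B$ is symmetric, a change of measure and Jensen's inequality give $\PP_N(f+B)\ge e^{-\|\Delta f\|^2/2}\PP_N(B)$, as in \cite[Section 3.3]{BDKS}. Therefore
\[
\limsup F_{N,L}/\p(N)\le4g(1+\theta)^2\int|\Delta u|^2.
\]
Now optimise over $u$ and let $\theta\to0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:bulk} for $n\ge4$, upper bound on the probability]
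Let $\PP^+=\PP_N(\cdot\mid\Omega_{W,+})$, and let $m$ be the mean of $\psi$ under $\PP^+$. We first show that
\[
E=\{x\in W\colon m_x\le(1-4\theta)a\}
\]
has $o(N^n)$ points. Let $r=\lfloor N^{4(1-\theta)/n}\rfloor$. Then $r=o(N)$, and $r^nF_{N,L}=o(N^n)$ by the bound just proved. By Theorem \ref{t:known}(ii), $\PP_r(\min\psi\le-(1-2\theta)a)\to1$.

Let $\Gamma$ be a residue class of $V_{N-L-r}$ modulo $(2r+3)\Z^n$. The subspaces $\R^{z+V_r}$, $z\in\Gamma$, are orthogonal. Let $\xi^z$ be the projections of $\psi$ onto them, and let $h=\psi-\sum_{z\in\Gamma}\xi^z$. Under $\PP_N$ these fields are independent, and $\xi^z\sim\PP_{z+V_r}$. Let $\nu$ be the law of $h$ under $\PP^+$. Let $\tau_z$ be the total variation distance between $\nu\otimes\PP_{z+V_r}$ and the law of $(h,\xi^z)$ under $\PP^+$.

The relative entropy of $\PP^+$ with respect to $\PP_N$ is $F_{N,L}$. We condition on $h$ and use that relative entropy with respect to a product measure is superadditive. Pinsker's inequality then gives $2\sum_{z\in\Gamma}\tau_z^2\le F_{N,L}$. Summing over the $(2r+3)^n$ classes and using Cauchy--Schwarz, we get
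\begin{align}\label{e:tv}
\sum_{z\in V_{N-L-r}}\tau_z=o(N^n).
\end{align}

Fix $z$, and take $h\sim\nu$ and $\xi,\xi'\sim\PP_{z+V_r}$ independent. On $z+V_r$, the laws of $h+\xi$ and $h+\xi'$ are within $\tau_z$ of $\PP^+$. Let $z+X$ be the point of $z+V_r$ where $\xi$ is minimal. With probability at least $1-\tau_z-o(1)$ we have
\[
h+\xi\ge0\text{ on }z+V_r,\qquad\xi_{z+X}\le-(1-2\theta)a,\qquad\xi'_{z+X}\ge-\theta a,
\]
and hence $(h+\xi')_{z+X}\ge(1-3\theta)a$. On the other hand, Theorem \ref{t:gauss}(i) shows for $x\in E$ that
\[
\PP^+(\psi_x\ge(1-3\theta)a)\le G_N(x,x)/(\theta a)^2=o(1).
\]
As $X$ is independent of $h+\xi'$, it follows that $\PP(z+X\in E)\le2\tau_z+o(1)$, uniformly in $z$. The law of $X$ does not depend on $z$. Summing over $z$ and using \eqref{e:tv} gives $|E\cap V_{N-L-2r}|=o(N^n)$, so $|E|=o(N^n)$.

Now put $u_N(y)=m_{\lfloor Ny\rfloor}/a$ and $v_N(y)=N^2(\Delta m)_{\lfloor Ny\rfloor}/a$. By \eqref{e:mean}, $\int v_N^2\le2F_{N,L}/(a^2N^{n-4})$, which is bounded. By \eqref{e:hardy}, $\int u_N^2$ is bounded too. Any weak subsequential limit $(u,v)$ in $L^2(\R^n)$ satisfies $\Delta u=v$ and $u=0$ outside $V$, so $u\in H^2_0((-1,1)^n)$. Since $m\ge0$ on $W$ and $|E|=o(N^n)$, we have $u\ge1-4\theta$ a.e.\ on $\delta V$. Weak lower semicontinuity yields $\liminf F_{N,L}/\p(N)\ge4g(1-4\theta)^2\capa(\delta)$. Let $\theta\to0$.
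\end{proof}

Every nonempty wall has $\log2\le F<\infty$. Hence Theorem \ref{t:bulk} implies that for all integers $r\ge1$
\begin{align}\label{e:onecube}
c\p(r)\le F(V_{r-1},V_{r/8})\le F(V_{r-1},V_{r/4})\le C\p(r).
\end{align}

\section{Lower bounds}\label{s:lower}
We bound the probability from below by applying \eqref{e:sub} twice. A dyadic covering, like the one in \cite{BDKS}, gives the right order. A covering by large cells along the faces then loses only a factor close to one.

\subsection{Dyadic cubes}
For each $r\in\{1,2,4,\ldots\}$ choose a maximal subset $Z_r$ of $\{z\in V_N\colon r\le d(z)<2r\}$ whose points have mutual $|\cdot|_\infty$-distances larger than $r/8$. Let $Z=\bigcup_rZ_r$. Then $|Z_r|\le C(N/r)^{n-1}$, and the cubes $Q_z$, $z\in Z$, cover $V_N$. The supports of the $\eta_z$, $z\in Z$, have bounded overlap, so every subfamily of these functions is $C$-slow.

\begin{lemma}\label{l:dyadic}
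Let $K\ge1$ and $R\ge K\ell$. Let $W$ be the set of $x\in V_{N-L}$ such that $d(x)\ge K\ell$ or at least two coordinates satisfy $|x_i|\ge N-R$. Then
\begin{align}
F(V_N,W)\le C\Big(\frac1K+\frac RN\Big)T.
\end{align}
In particular, $F_{N,L}\le CT$ for all $0\le L\le N$.
\end{lemma}
\begin{proof}
Apply \eqref{e:sub} to those $\eta_z$, $z\in Z$, for which $Q_z$ meets $W$, with $A_z=z+V_{d(z)-1}$. By \eqref{e:onecube}, each such $z\in Z_r$ contributes at most $C\p(r)$. Only $r\ge\ell/4$ occurs. If $r<K\ell/4$, then two coordinates of $z$ satisfy $|z_i|\ge N-2R$, and $Z_r$ has at most $C\frac RN(N/r)^{n-1}$ such points. The definition of $\p$ gives $(N/r)^{n-1}\p(r)\le CT\ell/r$ for $r\ge\ell/4$. Summing over $r$ proves the first claim. For the second take $K=1$ and $R=\ell$.
\end{proof}

\subsection{Boundary cells}
Let $K\ge K_0$ be an integer, where $K_0$ is a large constant. Put $b=K^4\ell$ and $M=K^5\ell$, and assume $N\ge K^6\ell$. Our reference cell consists of the lattice sets
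\begin{align*}
A_*&=\{(x',t)\colon|x'|_\infty\le2M,\ 1\le t\le M\},\\
W_*&=\{(x',t)\colon|x'|_\infty\le M,\ \ell\le t\le K^2\ell\}.
\end{align*}
The number $\kappa_{L,K}=2n(\ell/M)^{n-1}F(A_*,W_*)/\p(\ell)$ does not depend on $N$.

Let $(\alpha,\rho,\sigma)$ be either $(1,M-b,M-b)$ or $(2,M,M+b)$. On each face we place a copy $(A_{*,y},W_{*,y})$ of the cell at every $y\in2\sigma\Z^{n-1}$ with $|y|_\infty\le N-3M$. Then $A_{*,y}\subset V_N$ and $W_{*,y}\subset V_{N-L}$. There are $2n(N/M)^{n-1}(1+O(1/K))$ cells in total, so
\begin{align}\label{e:count}
\sum_yF(A_{*,y},W_{*,y})=(1+O(1/K))\kappa_{L,K}T.
\end{align}
To each cell we attach the function
\begin{align}
\chi_y(x)=\zeta\Big(\frac{\log(t/\ell)}{\log K}-\alpha\Big)\prod_{i=1}^{n-1}\zeta\Big(\frac{|x_i'-y_i|-\rho}b\Big),
\end{align}
where the first factor is $1$ for $t\le0$. It equals $1$ if $t\le K^\alpha\ell$ and $|x'-y|_\infty\le\rho$. It vanishes unless $t<K^{\alpha+1}\ell$ and $|x'-y|_\infty<\rho+b$. In particular $V_N\cap\{\chi_y>0\}\subset A_{*,y}$, and functions of different faces have disjoint supports. At most $2^{n-1}$ of the $\chi_y$ are nonzero at any point. On the support of $\chi_y$ we have $d\le\max(1,t)\le b/K$. Hence the family $(\chi_y)$ is $C/\log K$-slow.

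\begin{lemma}\label{l:lower}
If $N\ge K^6\ell$, then $F_{N,L}\le(1+C/\log K)(\kappa_{L,K}+C/K)T$.
\end{lemma}
\begin{proof}
Use the first choice of $(\alpha,\rho,\sigma)$. Then $V_{N-L}\cap\{\chi_y>0\}\subset W_{*,y}$. Add the function $\bar\chi=\prod_y(1-\chi_y)$ to the family, with associated set $V_N$. Since $\bar\chi+\sum_y\chi_y\ge1$, the enlarged family has norm at least $1$ after multiplication by $2^n$. It is still $C/\log K$-slow.

If $t\le K\ell$ and $|x'|_\infty\le N-4M$ for some face, then some $\chi_y(x)$ equals $1$, and $\bar\chi(x)=0$. So $V_{N-L}\cap\{\bar\chi>0\}$ lies in the set of Lemma \ref{l:dyadic} with $R=4M$, and its contribution is at most $CT/K$. The claim follows from \eqref{e:sub} and \eqref{e:count}.
\end{proof}

\section{Upper bounds}\label{s:upper}
To bound the probability from above we keep only well separated pieces of the wall and apply \eqref{e:super}.

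\begin{lemma}\label{l:upper}
If $L\le N/2$, then $F_{N,L}\ge cT$. If $N\ge K^6\ell$, then $\kappa_{L,K}T\le(1+C/\log K)F_{N,L}$.
\end{lemma}
\begin{proof}
Let $r=\lfloor3\ell/2\rfloor$. If $L\le N/2$, there are at least $(N/2r)^{n-1}$ points $z\in V_N$ with $d(z)=r$ and mutual distances at least $r$. Their cubes $Q_z$ lie in $V_{N-L}$, and the $\eta_z$ have disjoint supports. Apply \eqref{e:super} with $W=\bigcup_zQ_z$ and $A_z=z+V_{r-1}$. The first claim then follows from \eqref{e:onecube}.

For the second claim use the second choice of $(\alpha,\rho,\sigma)$. Now the sets $\{\chi_y>0\}$ are disjoint, and $\chi_y=1$ on $W_{*,y}$. Apply \eqref{e:super} with $W=\bigcup_yW_{*,y}$, and use \eqref{e:count}.
\end{proof}

The value of $\kappa_\infty$ for $n\ge4$ comes from a one-dimensional variational problem.

\begin{lemma}\label{l:cap}
We have $s^3\capa(1-s)\to3n2^n$ as $s\downarrow0$.
\end{lemma}
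\begin{proof}
If $v(0)=v'(0)=0$ and $v(s)\ge1$, then $1\le\int_0^s(s-t)v''(t)\,\mathrm dt$, and so $\int_0^s|v''|^2\ge3s^{-3}$. For admissible $u$ we apply this at both ends of almost every axis-parallel line through $(1-s)V$. This gives
\[
\int|\Delta u|^2=\int|\nabla^2u|^2\ge2n(2-2s)^{n-1}\cdot3s^{-3}.
\]
Conversely, let $p(t)=(3t^2-t^3)/2$ on $[0,1]$, and $p(t)=1+\frac32(t-1)\zeta((t-1)/R)$ for $t\ge1$. Then $\int_0^\infty|p''|^2\le3+C/R$. For small $s$ the function $u(y)=\prod_ip((1-|y_i|)/s)$ is admissible. Outside a set of volume $O_R(s^2)$ at most one of its factors differs from $1$. Hence $\int|\Delta u|^2\le n2^n(3+C/R)s^{-3}+O_R(s^{-2})$. Let $s\to0$ and then $R\to\infty$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:main}]
Lemmas \ref{l:lower} and \ref{l:upper}, together with $F_{N,L}\le CT$, give
\[
|F_{N,L}/T-\kappa_{L,K}|\le C/\log K\qquad\text{for all }K\ge K_0,\ N\ge K^6\ell.
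\]
So $F_{N,L}/T$ is a Cauchy sequence in $N$. Its limit $\kappa_L$ lies in $[c,C]$, and $|F_{N,L}/T-\kappa_L|\le2C/\log K$ for $N\ge K^6\ell$. The choice $K=\lfloor(N/\ell)^{1/6}\rfloor$ gives the bound on $\eps_{N,L}$. If this $K$ is less than $K_0$, the bound follows from $F_{N,L}\le CT$. The inequality $\kappa_L+\eps_{N,L}\ge c$ is the first part of Lemma \ref{l:upper}.

Now fix an integer $k\ge2$, take $N=k\ell$ and let $L\to\infty$. By Theorem \ref{t:bulk},
\[
F_{N,L}/T\to b_k:=k^{1-n+(n-4)_+}\beta(1-1/k).
\]
Thus $\limsup_L|\kappa_L-b_k|\le C/\log k$ for every $k$. It follows that $\kappa_L$ and $b_k$ converge to a common limit. For $n\ge4$ we have $b_k=4gk^{-3}\capa(1-1/k)$, which tends to $12\,n2^ng$ by Lemma \ref{l:cap}.
\end{proof}

\section{The conditioned field}\label{s:height}
Let $N$ be large, $\PP^+=\PP_N(\cdot\mid\Omega_{V_N,+})$ and $m=\EE^+\psi\ge0$. Define $\mu=\Delta^2m$ on $V_N$ and $\mu=0$ elsewhere. For $f\in\R^{V_N}$ we then have $(\mu,f)=(\Delta m,\Delta f)=(m,\Delta^2f)$. One may think of $\mu$ as the force exerted by the wall. It is large where $m$ is small, and small where $m$ is large.

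\begin{lemma}\label{l:force}
Let $f\in\R^{V_N}$ be nonnegative.
\begin{itemize}
\item[(i)] If $f_z=1$, then $(\mu,f)\ge(2\pi)^{-1/2}\|\Delta f\|\exp(-\frac12m_z^2\|\Delta f\|^2)$. In particular $\mu\ge0$.
\item[(ii)] We have $(\mu,f)\le-\log\PP^+(\psi\ge f)$.
\end{itemize}
\end{lemma}
\begin{proof}
(i) Put $e=f/\|\Delta f\|$, $\xi=(\Delta\psi,\Delta e)$ and $\psi'=\psi-\xi e$. Under $\PP^+$ and given $\psi'$, the variable $\xi$ is a standard normal conditioned to exceed $\max_{e_x>0}(-\psi'_x/e_x)\ge-\psi'_z/e_z$. Let $\lambda(\tau)$ be the mean of a standard normal conditioned to exceed $\tau$. The function $\lambda$ is increasing and convex \cite{Sampford}, and $\lambda(\tau)\ge(2\pi)^{-1/2}e^{-\tau^2/2}$. In particular $\EE^+\xi>0$. Jensen's inequality now gives
\[
(\mu,e)=\EE^+\xi\ge\lambda(\EE^+\xi-m_z/e_z)\ge\lambda(-m_z/e_z).
\]

(ii) The function
\[
\Phi(t)=\log\PP_N(\psi\ge tf)=\log\EE_N\big(1_{\{\psi\ge0\}}e^{-t(\Delta\psi,\Delta f)-t^2\|\Delta f\|^2/2}\big)
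\]
is concave by Theorem \ref{t:gauss}(ii). Hence $\log\PP^+(\psi\ge f)=\Phi(1)-\Phi(0)\le\Phi'(0)=-(\mu,f)$.
\end{proof}

\subsection{Lower bound on the height}
\begin{proof}[Proof of Theorem \ref{t:height}, lower bounds]
Let $s=N^{-n-1}\sum_xm_x$. As the maximum dominates the average, it suffices to show $s\ge ch_N/N$. We use the coordinates $(x',t)$ of one face.

The function $p(t)=(t^3-t)1_{\{t\ge0\}}$ on $\Z$ is nondecreasing and has centred second difference $6t_+$. For integers $1\le r\le N/16$ define a nonnegative $w_r\in\R^{V_N}$ by
\[
w_r(x)=\big(p(t)-p(t-r)\big)\,\zeta(8t/N-1)\,\vartheta(x'),\qquad\vartheta(x')=\prod_{i=1}^{n-1}\zeta(8|x'_i|/N-1).
\]
For $t\le N$, the differences of order $k\le2$ of the first factor are $O(rN^{2-k})$. Its centred fourth difference is $-6\cdot1_{\{t=r\}}$ for $t\ge1$, and it is a quadratic polynomial where the second factor is not constant. Hence $\Delta^2w_r=-6\vartheta1_{\{t=r\}}+O(r/N^2)$ on $V_N$. Pairing with $m\ge0$ gives
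\begin{align}\label{e:test}
(\mu,w_r)+6\sum_{|x'|_\infty\le N/8}m_{(x',r)}\le CrsN^{n-1}.
\end{align}
Both terms on the left are nonnegative.

Let $r\in[2,N/16]$ be a power of two. By \eqref{e:test}, at least half of the points $z=(z',r)$ with $|z'|_\infty\le N/16$ satisfy $m_z\le Csr$. We have $cr^{n-4}\le\|\Delta\eta_z\|^2\le Cr^{n-4}$, where the lower bound follows from \eqref{e:hardy}. For these $z$, Lemma \ref{l:force}(i) therefore gives
\[
(\mu,\eta_z)\ge cr^{(n-4)/2}\exp(-Cs^2r^{n-2}).
\]
The sum of these $\eta_z$ is at most $Cr^{n-1}$. It vanishes outside the layer $\{\frac34r<t<\frac54r,\ |x'|_\infty\le N/8\}$, on which $w_1=3t(t-1)\ge cr^2$. The layers for different $r$ are disjoint. Using \eqref{e:test} for $w_1$, we conclude that
\begin{align}
s\ge cN^{1-n}(\mu,w_1)\ge c\sum_{r=2^j\in[2,N/16]}r^{1-n/2}\exp(-Cs^2r^{n-2}).
\end{align}
For $n\ge3$ the term $r=2$ shows that $s\ge c$. For $n=2$ all terms are equal, so $se^{Cs^2}\ge c\log N$, and thus $s\ge c\sqrt{\log\log N}$.
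\end{proof}

\subsection{Upper bound on the height}
The energy bound \eqref{e:mean} only gives an average height $O(N^{3/2})$. We do better by testing $\Delta^2m=\mu$ with $m^2$. Inequalities of the type $\int u^2u''''\ge0$ for nonnegative $u$ on the line go back at least to Langer and Maz'ya \cite{LM}. On the lattice there is an exact identity.

\begin{lemma}\label{l:cubic}
For finitely supported $u\colon\Z^n\to\R$, and with $i,j$ running through $\{\pm1,\ldots,\pm n\}$,
\begin{align}
3(u^2,\Delta^2u)=2(u,(\Delta u)^2)+\sum_{i,j}(u,(D_iD_ju)^2).
\end{align}
\end{lemma}
\begin{proof}
Put $\Gamma(u,v)=\sum_iD_iuD_iv$, so that $\Delta(uv)=u\Delta v+v\Delta u+\Gamma(u,v)$. Applying this rule twice gives
\[
\Delta^2(u^2)=2(\Delta u)^2+2u\Delta^2u+4\Gamma(u,\Delta u)+\sum_{i,j}(D_iD_ju)^2.
\]
The rule with $v=\Delta u$ also shows that $(u,\Gamma(u,\Delta u))=-(u^2,\Delta^2u)$. Pairing the display with $u$ proves the claim.
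\end{proof}

\begin{proof}[Proof of Theorem \ref{t:height}, upper bounds]
Let $I=(\mu,m^2)$. Since $m\ge0$, Lemma \ref{l:cubic} gives $\sum_{i=1}^n(m,(D_{-i}D_im)^2)\le3I$.

\emph{Step 1: $I$ controls $m$.} On any line in direction $e_i$,
\[
\sum(D_im)^4=-\sum m\big((D_im)^3-(D_{-i}m)^3\big)\le\frac32\sum m|D_{-i}D_im|\big((D_im)^2+(D_{-i}m)^2\big).
\]
The Cauchy--Schwarz inequality yields
\begin{align}\label{e:line}
\sum(D_im)^4\le9\,(\max m)\sum m(D_{-i}D_im)^2,
\end{align}
with sums and maximum taken over the line. By H\"older's inequality, $(\max m)^4\le CN^3\sum(D_im)^4$. So $\sum m^3\le CN^4\sum m(D_{-i}D_im)^2$ on each line, and therefore
\begin{align}\label{e:L3}
\sum_{x\in V_N}m_x^3\le CN^4I.
\end{align}
For $n\le3$ put $X=N^{1-n/4}(\sum_x|Dm_x|^4)^{1/4}$. Morrey's inequality for the multilinear interpolation of $m$ gives the first of the estimates
\begin{align}\label{e:morrey}
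m_x\le C(d(x)/N)^{1-n/4}X,\qquad X^3\le CN^{4-n}I.
\end{align}
The second follows from the first by summing \eqref{e:line} over all lines. By Theorems \ref{t:gauss}(i) and \ref{t:known}(i), $\EE^+\max\psi\le\max m+CN^{(4-n)/2}$. In view of \eqref{e:L3} and \eqref{e:morrey}, it remains to show $I\le CN^{n-1}$ for $n\ge3$, and $X\le Ch_N$ for $n=2$.

\emph{Step 2: $n\ge3$.} Here $G_N(x,x)\le Cd(x)$. Theorem \ref{t:gauss}(i), applied to exponentials, gives $\PP^+(\psi_x<m_x/2)\le e^{-cm_x^2/d(x)}$. Suppose that $m_x\ge C_0d(x)^{2/3}$, with $C_0$ large. Then this probability is at most $e^{-\sqrt{m_x}}\le\frac12$. Lemma \ref{l:force}(ii) with $f=\frac12m_x1_{\{x\}}$ gives
\[
\mu_xm_x^2\le4m_xe^{-\sqrt{m_x}}\le Cd(x)^{-2}.
\]
Such points contribute at most $CN^{n-1}$ to $I$.

The other points contribute at most $C(\mu,f)$, where $f=\sum_{z\in Z}d(z)^{4/3}\eta_z$. We have $|\Delta f|\le Cd^{-2/3}1_{V_{N+1}}$, so $\|\Delta f\|^2\le CN^{n-1}$. Also $\|\Delta m\|^2\le2F_{N,0}\le CN^{n-1}$ by \eqref{e:mean} and Lemma \ref{l:dyadic}. Hence $(\mu,f)=(\Delta m,\Delta f)\le CN^{n-1}$, and so $I\le CN^{n-1}$.

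\emph{Step 3: $n=2$.} Let $z\in Z$. Theorem \ref{t:known}(i) and the Borell--TIS inequality give $\EE_N\exp(c\max_{Q_z}\psi^2/d(z)^2)\le C$. The integrand is convex, so Theorem \ref{t:gauss}(i) implies
\[
\PP^+\Big(\max_{Q_z}|\psi-m|>\tau d(z)/2\Big)\le Ce^{-c\tau^2}.
\]
Let $B=\{x\in Q_z\colon\tau d(z)\le m_x<2\tau d(z)\}$. For large $\tau$, Lemma \ref{l:force}(ii) with $f=\frac12m1_B$ gives $\sum_B\mu m^2\le C\tau e^{-c\tau^2}d(z)$. Let $K=C_1\sqrt{\log\log N}$ with $C_1$ large, and sum over $\tau=K,2K,4K,\ldots$ and $z\in Z$. Since $\sum_{z\in Z}d(z)\le CN\log N$, we obtain
\begin{align}\label{e:I2}
I\le CN+CK^2(\mu,d^2).
\end{align}

To each corner of $V_N$ belong coordinates $t_i=N+1\pm x_i$, $i=1,2$. Define
\[
w=\sum_{\text{corners}}\frac{t_1(t_1+1)t_2(t_2+1)}{1+t_1^2+t_2^2}\,\zeta(2t_1/N-3)\,\zeta(2t_2/N-3).
\]
This function vanishes on $V_{N+2}\setminus V_N$, so $(\mu,w)=(m,\Delta^2w)$. On $V_N$ it satisfies $w\ge d^2/3$ and $|\Delta^2w|\le C\sum_{\text{corners}}(t_1+t_2)^{-2}$. By \eqref{e:morrey},
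\[
(\mu,d^2)\le3(m,\Delta^2w)\le CXN^{-1/2}\sum_{t_1,t_2=1}^{2N+1}(t_1+t_2)^{-3/2}\le CX.
\]
Now \eqref{e:morrey} and \eqref{e:I2} give $X^3\le CN^2(N+K^2X)$. Hence $X\le CKN\le Ch_N$.
\end{proof}

\end{document}
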